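\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath, amssymb}

\newcommand{\reach}{\rightsquigarrow}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\done}{\hfill $\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{When Max-Product Is Equivalent to LP Relaxation: A
  Characterization for General Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

Max-product belief propagation and linear programming (LP) relaxation
are two standard methods for MAP estimation. For weighted matching and
several related problems they succeed on the same instances, while for
other problems they do not. The general criteria known for their
agreement are sufficient conditions only, and need binary variables
that appear in at most two factors.

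We give a necessary and sufficient condition. It applies to graphical
models with arbitrary finite alphabets, degrees and potentials,
including hard constraints. There is a single obstruction, which we
call a {\em fork}, and it can be detected in polynomial time.
\begin{enumerate}
\item Suppose a model has no fork. Then, on every graph cover and for
  all weights, max-product converges to the optimum from every
  initialization when the LP is tight, and converges from no
  initialization when the LP is loose.
\item Suppose a model has a fork. Then some cover has weights for
  which the LP is tight and yet max-product, suitably initialized,
  converges to a wrong answer.
\end{enumerate}
For families of binary local functions the dividing line is the class
of valuated delta-matroids. We also show that any model on which
max-product solves general weighted matching from every initialization
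has exponential size.
\end{abstract}

\section{Introduction}

Max-product and LP relaxation both find the MAP assignment of a
tree-structured distribution. On graphs with cycles the LP remains a
convex problem with a well-understood duality theory. Max-product
becomes a nonlinear iteration, which may oscillate or settle on a
suboptimal assignment.

For some models the two methods nevertheless have the same power.
Max-product is well understood on a single cycle \cite{aji,weiss}, and
it solves bipartite weighted matching \cite{bss}. Sanghavi
\cite{sanghavi} showed that for matching in an arbitrary graph it
finds the optimum when the LP is tight and fails to converge when the
LP is loose; see also \cite{smw,bbcz}. Max-product also solves
min-cost flow \cite{gsw}. For independent sets, however, it can fail
even when the LP is tight \cite{ssw}. The problem of characterizing
the relationship between the two methods in general was posed in
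\cite{sanghavi}.

We solve this problem for arbitrary unary weights and arbitrary
initial messages. Call two assignments to the arguments of a local
function a {\em move} if some weights make them its only two
maximizers. The moves determine which messages can influence which
others. A {\em fork} is a move that changes three edges, along each of
which an outgoing influence can come back to its sender. We prove that
the following are equivalent:
\begin{enumerate}
\item The model has no fork.
\item On the model and its covers, max-product always finds the
  optimum when the LP is tight.
\item On the model and its covers, max-product can converge only to an
  optimum of the LP.
\item On the model and its covers, max-product can converge only to a
  MAP assignment.
\end{enumerate}

The closest earlier result is due to Park and Shin \cite{ps}. They
prove convergence from arbitrary initial messages when the LP is
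tight, the variables are binary and lie in at most two factors, and
the factors are hard constraints with an exchange property relative to
the optimum. If that property holds relative to every feasible tuple,
the model has no fork (Section \ref{sec:conseq}). Even and Halabi
\cite{eh} show that for packing and covering problems with zero
initial messages, convergence implies tightness. For sum-product,
Watanabe \cite{watanabe} classified the signed graphs whose binary
pairwise models always have a unique fixed point.

We borrow three tools. The link between LP solutions and graph covers
is from \cite{vk,rt}. The use of a dual gap to force convergence
follows \cite{sanghavi}. The last step in the proof of Theorem
\ref{thm:sound} is the local optimality argument of Weiss and Freeman
\cite{wf}.

Three remarks explain the scope of the result.
\begin{enumerate}
\item The condition depends on the {\em local functions} as well as on
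  the graph. It accounts at once for trees, single cycles, matchings
  and the dense pairwise model of \cite{bss}.
\item The quantifier over {\em covers} disappears for any class of
  models that is closed under covers. Examples are matching on all
  graphs, all codes with given degrees, and all models built from a
  given set of local functions.
\item Changing the {\em initial messages} is the same as moving unary
  terms between adjacent factors. So the result also describes
  max-product with zero initial messages, when its success must not
  depend on where these terms are written.
\end{enumerate}

\section{MAP Estimation and its LP Relaxation}

We place variables on edges, as in Forney's normal graphs
\cite{forney}. A {\em model} is a finite graph $G=(V,E)$ without
self-loops, with a finite alphabet $D_e$ for each edge and a local
function
\[
f_v:\prod_{e\in\partial v}D_e\to\mathbb{R}\cup\{-\infty\}
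\]
for each node. Here $\partial v$ is the set of edges at $v$, and
parallel edges are permitted. The tuples on which $f_v$ is finite are
{\em allowed}, and they form the set $X_v$. Every factor graph is such
a model: at a variable node, $f_v$ is zero when all its arguments are
equal and $-\infty$ otherwise.

A {\em configuration} is an assignment $x=(x_e)$ whose restriction
$x_v$ to $\partial v$ is allowed for every $v$. Given {\em weights}
$w_e:D_e\to\mathbb{R}$, the MAP problem is to maximize
\[
W(x)=\sum_v f_v(x_v)+\sum_e w_e(x_e).
\]
In the LP relaxation we choose a distribution $\mu_v$ on each $X_v$,
such that the two ends of every edge $e$ induce the same marginal
$\mu_e$. The objective is
\[
\sum_v\sum_{z\in X_v}\mu_v(z)f_v(z)+\sum_e\sum_{s\in D_e}\mu_e(s)w_e(s).
\]
Configurations are the integral feasible points. We make one standing
assumption.
\begin{enumerate}
\item[{\bf A1}] Some feasible $\mu$ gives positive mass to every
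  allowed tuple and to every value of every edge.
\end{enumerate}
This holds for all factor graphs with strictly positive factors, and
for the usual models of matchings and independent sets. Any model with
a feasible LP satisfies {\bf A1} once we delete the tuples and values
that no feasible point uses. That deletion changes neither the MAP
problem nor the LP.

Given functions $\lambda_{v,e}:D_e\to\mathbb{R}$, a {\em
reparametrization} adds $\sum_{e\in\partial v}\lambda_{v,e}$ to each
$f_v$, and subtracts $\lambda_{u,e}+\lambda_{v,e}$ from the weight of
each edge $e=uv$. Both objectives are unchanged. LP duality and
complementary slackness take the following standard form (see, e.g.,
\cite{wjw,rt}).

\begin{lemma}[duality]\label{lem:dual}
Let $\mu$ be an optimum of the LP. After a suitable reparametrization,
all weights are zero and every tuple in the support of $\mu_v$
maximizes $f_v$.
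\end{lemma}

\section{Background on Max-Product}

A {\em port} is a pair $p=(v,e)$ with $e\in\partial v$. If $e=uv$, the
opposite port is $\bar p=(u,e)$. At time $t$, node $v$ sends a message
$m^t_{v,e}:D_e\to\mathbb{R}$ along $e$, and receives the {\em input}
$q^t_{v,e}=w_e+m^t_{u,e}$. In logarithmic form, the synchronous update
is
\begin{equation}\label{eq:mp}
m^{t+1}_{v,e}(s)=\max_{z:\,z_e=s}\Big[f_v(z)+\sum_{e'\in\partial v-e}q^t_{v,e'}(z_{e'})\Big].
\end{equation}
Additive constants in a message play no role. The beliefs are
\begin{align*}
b^t_e(s)&=w_e(s)+m^t_{u,e}(s)+m^t_{v,e}(s),\\
b^t_v(z)&=f_v(z)+\sum_{e\in\partial v}q^t_{v,e}(z_e).
\end{align*}
A {\em run} is the sequence generated by (\ref{eq:mp}) from any real
initial messages. By {\bf A1}, all its messages are finite.

Under a reparametrization, adding $\lambda_{v,e}$ to $m^t_{v,e}$ turns
runs into runs and preserves all beliefs. We may therefore
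reparametrize freely. The choice $\lambda=-m^0$ gives the third remark
of the introduction.

\section{Max-Product for General Models}

Two distinct tuples $y,z\in X_v$ form a {\em move} at $v$ if, for some
functions $\lambda_e$, they are the only maximizers of
$f_v+\sum_e\lambda_e$. If $y_e\ne z_e$, the move {\em changes $e$ by
the pair} $\{y_e,z_e\}$. Moves do not depend on the weights, and
reparametrization preserves them. Write $\chi(z)$ for the 0/1 vector
whose $(e,s)$ entry is 1 exactly when $z_e=s$.

\begin{lemma}\label{lem:moves}
Moves have the following properties.
\begin{enumerate}
\item For $x,z\in X_v$ there are numbers $c_y\ge0$, indexed by the
  moves $\{x,y\}$, such that
\begin{align*}
\textstyle\sum_y c_y(\chi(y)-\chi(x))&=\chi(z)-\chi(x),\\
\textstyle\sum_y c_y(f_v(y)-f_v(x))&\ge f_v(z)-f_v(x).
\end{align*}
\item A move of the restriction of $f_v$ to smaller alphabets is a
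  move of $f_v$.
\item Suppose that for some inputs and two values $s\ne s'$, the
  maxima in (\ref{eq:mp}) are attained uniquely, at $z^s$ and
  $z^{s'}$. Then $\{z^s,z^{s'}\}$ is a move.
\end{enumerate}
\end{lemma}

\pf Take the convex hull of the points $(\chi(z),r)$ with $z\in X_v$
and $r\le f_v(z)$. Each allowed tuple gives a vertex of this
polyhedron, because the $\chi(z)$ are 0/1 vectors. Its bounded edges
are the moves, and its other edges point straight down. The edges at a
vertex generate the tangent cone there, which is part 1. For part 2,
give the removed values very negative $\lambda_e$. For part 3, use the
inputs as $\lambda_{e'}$ for $e'\ne e$. Then choose $\lambda_e$ to tie
$s$ with $s'$ and to exclude the other values. \done

Call inputs {\em generic} if all the maxima in (\ref{eq:mp}) are
attained uniquely. The other inputs lie in finitely many hyperplanes.
The difference $m_{v,e}(s)-m_{v,e}(s')$ is a continuous piecewise
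linear function of the inputs. Near generic inputs it equals a
constant plus
\begin{equation}\label{eq:grad}
\sum_{e'\in\partial v-e}\big[q_{v,e'}(z^s_{e'})-q_{v,e'}(z^{s'}_{e'})\big].
\end{equation}
Only the edges changed by the move $\{z^s,z^{s'}\}$ contribute.

\subsection{Signals and Forks}

A {\em signal} is a pair $\sigma=(p,P)$, where $p=(v,e)$ is a port and
$P$ is a two-element subset of $D_e$. It stands for the difference of
$m_p$ between the two values in $P$. Its {\em sender} is $v$, and its
{\em reverse} is $\bar\sigma=(\bar p,P)$.

If a move at $v$ changes $e$ by $P$, then $((v,e),P)$ is an {\em
outgoing} signal of the move, and its reverse is an {\em incoming}
signal. We draw an arc $\sigma\to\tau$ if $\sigma$ is outgoing and
$\tau$ is incoming for a common move, on different edges. In view of
(\ref{eq:grad}), the arcs lead from a signal to those on which it can
depend. Write $\sigma\reach\tau$ if a directed path leads from
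$\sigma$ to $\tau$. The definition is symmetric under reversal:
\begin{equation}\label{eq:skew}
\sigma\reach\tau\quad\text{if and only if}\quad\bar\tau\reach\bar\sigma .
\end{equation}

A signal $\sigma$ {\em echoes} if $\sigma\reach\bar\sigma$. A {\em
fork} is a move with at least three incoming signals that echo. A
model without one is {\em fork-free}.

Suppose the $f_v$ are given as lists of allowed tuples with rational
values. Whether two tuples form a move is then a linear feasibility
problem, and echoes are found by graph search. So forks can be
detected in polynomial time.

We will use a simple fact about {\em non-backtracking} walks, in which
consecutive edges are distinct. The {\em 2-core} of a graph is its
largest subgraph of minimum degree at least two.

\begin{lemma}\label{lem:return}
Let $v$ have degree at least three in the 2-core of a finite graph.
For each edge $e$ of the 2-core at $v$, some non-backtracking walk
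leaves $v$ by $e$ and returns to $v$ by $e$.
\end{lemma}

\pf The non-backtracking random walk on the directed edges of the
2-core is doubly stochastic. Hence reachability is symmetric. Take two
more edges $e',e''$ at $v$. After entering by $e$ the walk can leave
by $e'$. After entering by $e''$ it can leave by $e'$ or by $e$. So
both orientations of $e$ lie in one communicating class. \done

\subsection{Graph Covers}

A {\em $k$-cover} of a model has $k$ copies of each node. Each edge
$uv$ is replaced by a perfect matching between the copies of $u$ and
those of $v$. Copies inherit their alphabets and local functions. The
weights on a cover are arbitrary unless we say that they are lifted
from $G$. A model is a 1-cover of itself. Covers inherit {\bf A1}.
A fork in a cover projects to a fork in $G$, so covers of fork-free
models are fork-free.

A rational feasible point $\mu$ can be {\em realized} on a cover
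\cite{vk,rt}. Choose $k$ with $k\mu$ integral, and let $k\mu_v(z)$
copies of $v$ carry the tuple $z$. For each edge $e=uv$ and each $s$,
equally many copies of $u$ and of $v$ show the value $s$ on $e$. Match
them in any way. This gives a $k$-cover and a configuration on it.
With lifted weights, its value is $k$ times that of $\mu$.

Two configurations $x,y$ are {\em adjacent} if, at every node, either
$x_v=y_v$ or $\{x_v,y_v\}$ is a move. Their {\em difference graph}
consists of the edges with $x_e\ne y_e$. A component of it is {\em
complex} if it has more edges than nodes. Every other component is a
tree or has exactly one cycle.

\begin{prop}\label{prop:covers}
For every model the following hold.
\begin{enumerate}
\item Some cover has adjacent configurations $x,y$ such that every
  move at every node $v$ appears, in each order, as $(x_{\tilde
  v},y_{\tilde v})$ at some copy $\tilde v$ of $v$.
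\item The model has a fork if and only if some cover has adjacent
  configurations whose difference graph has a complex component.
\end{enumerate}
\end{prop}

The proof is given in the appendix.

\section{When Max-Product and LP Relaxation Are Equivalent}

We use the following terms.
\begin{enumerate}
\item The LP is {\em tight at $x$} if the configuration $x$ is its
  unique optimum. It is {\em loose} if no configuration is optimal for
  it.
\item A run {\em converges to $x$} if, for all large $t$, each $x_e$
  is the unique maximizer of $b^t_e$ and each $x_v$ is the unique
  maximizer of $b^t_v$.
\end{enumerate}
The messages themselves need not converge. If they do, up to additive
constants, and the limiting edge beliefs have unique maximizers, then
the run converges in our sense. This is because at a fixed point the
max-marginals of $b_v$ are the $b_e$, up to constants.

\begin{theorem}\label{thm:main}
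For a model satisfying {\bf A1}, the following are equivalent.
\begin{enumerate}
\item[(a)] The model is fork-free.
\item[(b)] On every cover and for all weights, if the LP is tight at
  $x$ then every run converges to $x$.
\item[(c)] On every cover and for all weights, if some run converges
  to $x$ then $x$ is an optimum of the LP.
\item[(d)] On every cover and for all weights, if some run converges
  to $x$ then $x$ is a MAP configuration.
\end{enumerate}
\end{theorem}

Clearly (c) implies (d). Theorems \ref{thm:conv} and \ref{thm:sound}
below, applied to each cover, show that (a) implies (b) and (c).
Theorem \ref{thm:fork} shows that if (a) fails, so do (b) and (d).

\subsection{Without Forks, Max-product is as Powerful as LP Relaxation}

\begin{theorem}\label{thm:conv}
If a model is fork-free and its LP is tight at $x$, then every run
converges to $x$.
\end{theorem}

We first normalize the problem. Since $x$ is the unique optimum, it
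remains optimal when a small $\epsilon>0$ is added to $w_e(s)$ for all
$e$ and all $s\ne x_e$. Apply Lemma \ref{lem:dual} to these perturbed
weights. The same reparametrization brings the original problem to the
form
\begin{equation}\label{eq:gap}
w_e(s)=-\epsilon\,\mathbf{1}_{\{s\ne x_e\}},\qquad f_v(x_v)=\max_z f_v(z).
\end{equation}
Shift each message so that $m^t_{v,e}(x_e)=0$. Write $a^+=\max(a,0)$.
The {\em excess} of a signal $\sigma=(p,\{x_e,s\})$ is
\[
\rho^t_\sigma=m^t_p(s)^+ .
\]
Signals whose pair does not contain $x_e$ are given excess zero. A
signal {\em settles} if its excess is zero for all large $t$. By
(\ref{eq:gap}), the run converges to $x$ if all signals settle.

We use two estimates. One controls the largest excess in a set of
signals, and the other controls the total excess in a set of ports.

\begin{lemma}\label{lem:excess}
For every signal $\sigma$,
\[
\rho^{t+1}_\sigma\le\max_M\sum_{\tau}(\rho^t_\tau-\epsilon)^+ .
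\]
Here $M$ ranges over the moves for which $\sigma$ is outgoing, and
$\tau$ ranges over the incoming signals of $M$ other than
$\bar\sigma$.
\end{lemma}

\pf Such moves exist by part 3 of Lemma \ref{lem:moves}. We may assume
$\sigma=((v,e),\{x_e,s\})$. Let $z$ attain the maximum for $s$ in
(\ref{eq:mp}). Restrict the alphabet of every $e'\in\partial v$ to
$\{x_{e'},z_{e'}\}$. This preserves the maximum for $s$, and cannot
increase the maximum for $x_e$. Hence
\[
m^{t+1}_{v,e}(s)\le\phi(a),
\]
where $\phi$ is the difference of the two restricted maxima. We regard
it as a function of the numbers $a_{e'}=q^t_{v,e'}(z_{e'})$, for the
edges $e'\ne e$ with $z_{e'}\ne x_{e'}$.

The vector $a-a^+$ is nonpositive and $x_v$ maximizes $f_v$, so
$\phi(a-a^+)\le0$. By (\ref{eq:grad}) and parts 2 and 3 of Lemma
\ref{lem:moves}, the gradient of $\phi$ at a generic point has entries
$\pm1$ on the other edges changed by some move $M$ as in the
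statement. Its remaining entries are zero. Integrate along generic
translates of the segment from $a-a^+$ to $a$, and use continuity.
This gives
\[
\phi(a)\le\max_M\sum_{e'\ne e\text{ changed by }M}a_{e'}^+ ,
\]
where $M$ ranges over the moves of the restricted function that change
$e$. For the incoming signal $\tau$ of such a move on $e'$, we have
$a_{e'}^+=(\rho^t_\tau-\epsilon)^+$. \done

Two distinct edges are {\em linked} at $v$ if some move at $v$ changes
both. A set $\Omega$ of ports is {\em one-way} if, whenever
$(v,e)\in\Omega$ and $e'$ is linked to $e$ at $v$, the port $(v,e')$
is outside $\Omega$ and its opposite port is in $\Omega$.

\begin{lemma}\label{lem:oneway}
All signals at the ports of a one-way set $\Omega$ settle.
\end{lemma}

\pf Put $\rho^t_p=\max_s m^t_p(s)\ge0$. Fix $v$ and $t$. Let $I$ be
the set of edges $e$ with $(v,e)\in\Omega$, and let $J$ be the set of
edges linked at $v$ to some member of $I$. Then $I\cap J=\emptyset$.
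By (\ref{eq:grad}), the normalized messages sent along $I$ do not
depend on the inputs outside $J$.

For an assignment $\xi$ to $I$, let $F(\xi)$ be the maximum of
$f_v(z)+\sum_{e'\in J}q^t_{v,e'}(z_{e'})$ over the tuples $z$ that
extend $\xi$. Suppose $F(\xi)$ is finite and $\xi_e=x_e$. Let $\xi'$
be obtained from $\xi$ by changing this entry to $s$. We claim that
\begin{equation}\label{eq:sep}
F(\xi')-F(\xi)=m^{t+1}_{v,e}(s).
\end{equation}
To see this, set the inputs outside $I\cup J$ to zero. On each $e'\in
I-e$, use the input that is zero at $\xi_{e'}$ and $-L$ elsewhere. The
normalized message on $e$ is unaffected. As $L\to\infty$, the two
maxima that define it tend to $F(\xi')$ and $F(\xi)$. So $F(\xi')$ is
finite and (\ref{eq:sep}) holds.

Start from $x_I$, where $F(x_I)\ge f_v(x_v)$. Change the entries one
at a time to maximizers of the messages $m^{t+1}_{v,e}$, and call the
result $\xi^*$. By (\ref{eq:sep}) and (\ref{eq:gap}),
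\[
\sum_{e\in I}\rho^{t+1}_{v,e}=F(\xi^*)-F(x_I)\le\sum_{e'\in J}\max_s q^t_{v,e'}(s).
\]
The term for $e'$ equals $(\rho^t_p-\epsilon)^+$, where $p\in\Omega$
is the port opposite to $(v,e')$. Each port sends to just one node, so
summing over $v$ gives
\[
\sum_{p\in\Omega}\rho^{t+1}_p\le\sum_{p\in\Omega}(\rho^t_p-\epsilon)^+ .
\]
In each step the total falls by at least $\epsilon$ or becomes zero.
\done

A {\em class} is a strongly connected component of the graph of
signals. A class $Z$ is {\em branching} if some move has an outgoing
signal in $Z$ and two incoming signals in $Z$, on three different
edges. Lemma \ref{lem:excess} gives no contraction on such a class,
and such classes do occur in fork-free models (Section
\ref{sec:conseq}). The next proposition is the main structural step.
It shows that Lemma \ref{lem:oneway} applies to them.

\begin{prop}\label{prop:branch}
In a fork-free model, the ports of any branching class lie in a
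one-way set.
\end{prop}

The proof is given in the appendix.

\medskip
\noindent{\em Proof of Theorem \ref{thm:conv}:} Order the classes so
that every arc leaving a class enters an earlier one. Suppose the
signals in all classes before $Z$ settle. If $Z$ is branching, its
signals settle by Proposition \ref{prop:branch} and Lemma
\ref{lem:oneway}. Otherwise, for $\sigma\in Z$, each sum in Lemma
\ref{lem:excess} has at most one term from $Z$. Its other terms vanish
for large $t$. From then on,
\begin{equation}\label{eq:sup}
\max_{\sigma\in Z}\rho^{t+1}_\sigma\le\Big(\max_{\sigma\in Z}\rho^t_\sigma-\epsilon\Big)^+ ,
\end{equation}
so the signals of $Z$ settle. By induction all signals settle. \done

\subsection{Without Forks, LP Relaxation is as Powerful as Max-product}

\begin{theorem}\label{thm:sound}
If a model is fork-free and some run converges to $x$, then $x$ is an
optimum of the LP. In particular, no run converges when the LP is
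loose.
\end{theorem}

\pf Suppose a feasible $\mu$ has value greater than $W(x)$. At each
node, apply part 1 of Lemma \ref{lem:moves} to $x_v$ and $z$, and
average the coefficients $c_y$ over $z$ drawn from $\mu_v$. For small
$\eta>0$, put mass $\eta c_y$ on each $y$ and the remaining mass on
$x_v$. The marginal on $e$ is $(1-\eta)\delta_{x_e}+\eta\mu_e$, so
this point is feasible. Its value exceeds $W(x)$.

The feasible points supported on the tuples $x_v$ and their neighbors
under moves form a rational polytope. Hence one of its vertices has
value greater than $W(x)$. Realize this vertex as a configuration $y$
on a cover. Lift the weights, the run and $x$ to the cover, keeping
the same notation. Then $x$ and $y$ are adjacent, $W(y)>W(x)$, and the
run still converges to $x$.

Put $\Delta_v=f_v(y_v)-f_v(x_v)$ and $\Delta_e=w_e(y_e)-w_e(x_e)$.
For some component $K$ of the difference graph, the sum $\gamma$ of
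these numbers over its nodes and edges is positive. By Proposition
\ref{prop:covers}, $K$ has at most one cycle.

Let $d^t_{v,e}=m^t_{v,e}(y_e)-m^t_{v,e}(x_e)$. From some time $t_0$
on, $x_v$ maximizes $b^t_v$, so it attains the maximum for $x_e$ in
(\ref{eq:mp}). The tuple $y_v$ is a candidate in the maximum for
$y_e$. Thus, for $e\in K$ and $t\ge t_0$,
\begin{equation}\label{eq:unroll}
d^{t+1}_{v,e}\ge\Delta_v+\sum_{e'=uv\in K,\ e'\ne e}\big(\Delta_{e'}+d^t_{u,e'}\big).
\end{equation}
Choose $e\in K$, on the cycle if there is one. Iterate
(\ref{eq:unroll}) from both ends of $e$ back to time $t_0$. This
bounds $b^t_e(y_e)-b^t_e(x_e)$ from below by the sum of the $\Delta$'s
over the computation tree of $K$ at $e$, plus terms $d^{t_0}$ at its
boundary.

If $K$ is a tree, the bound is $\gamma$ for large $t$. Suppose $K$ has
a cycle of length $\ell$. The computation tree then consists of
$2(t-t_0)/\ell-O(1)$ complete copies of the nodes and edges of $K$,
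together with boundedly many other nodes, edges and boundary terms. So
the bound tends to $+\infty$. In both cases $b^t_e(y_e)>b^t_e(x_e)$
for large $t$, which contradicts convergence to $x$. \done

\subsection{A Fork Makes Max-product Fail}

\begin{theorem}\label{thm:fork}
If a model has a fork, then some cover has weights and configurations
$x\ne y$ such that the LP is tight at $y$, while all runs from a
nonempty open set of initial messages converge to $x$.
\end{theorem}

\pf Proposition \ref{prop:covers} gives a cover with adjacent
configurations $x,y$ and a complex component $K$. We work in this
cover, and write $E$ for its edge set. Redefine $y$ to equal $x$
outside $K$. The two configurations remain adjacent.

At each node choose $\lambda_{v,e}$ so that the maximizers of
$f_v+\sum_e\lambda_{v,e}$ are exactly $x_v$ and $y_v$, which may
coincide. By reparametrization we may take these sums as the local
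functions, and specify the weights that remain on the edges. Shift
each $f_v$ so that its maximum is zero. Choose $\gamma>0$ with
$f_v\le-\gamma$ on all other tuples.

With zero weights, the optima of the LP form the segment from $x$ to
$y$. Indeed, each $\mu_v$ must be a mixture of $x_v$ and $y_v$, and
the proportions must agree throughout the connected graph $K$.

Let $H$ be the 2-core of $K$. It is connected and is not a cycle. Fix
an edge $e_0$ of $H$ and a number $0<\delta\le\gamma/2$. Put
$w_e(x_e)=0$ for all $e$, and $w_{e_0}(y_{e_0})=\delta$. Give all
other values the weight $-\delta/(2|E|)$. Then $W(y)>W(x)$. For small
$\delta$, no vertex of the LP other than $x$ and $y$ can be optimal.
So the LP is tight at $y$.

The nodes of degree at least three in $H$ cut it into paths, whose two
ends may coincide. For a port $p=(v,e)$ define $h_p$ as follows.
\begin{enumerate}
\item If $e\notin H$, let $h_p=0$.
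\item If $e\in H$, $v$ is an interior node of the path containing
  $e_0$, and $e$ leads away from $e_0$ along that path, let
  $h_p=\delta$.
\item Otherwise let $h_p=2\delta$.
\end{enumerate}
We show that (\ref{eq:mp}) preserves the conditions
\begin{equation}\label{eq:trap}
m_p(x_e)=0,\qquad m_p(s)\le-h_p\ \text{ for all } s\ne x_e .
\end{equation}
Both ports of $e_0$ have $h_p=2\delta$. So under (\ref{eq:trap}) every
input is zero at $x_e$ and negative elsewhere. On the edges of $H$ it
is at most $-\delta$ elsewhere.

Consider the update at $p=(v,e)$. The maximum for $x_e$ is zero. In
the maximum for $s\ne x_e$, a tuple other than $y_v$ contributes at
most $-\gamma\le-h_p$. The tuple $y_v$ contributes at most zero, which
suffices if $e\notin H$. Let $e\in H$. If $v$ has degree at least
three in $H$, two other edges of $H$ contribute at most $-\delta$
each. If $v$ has degree two, its other edge in $H$ contributes at most
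$-h_p$, by the definition of $h$. So (\ref{eq:trap}) is preserved.

Under (\ref{eq:trap}) all beliefs are uniquely maximized at $x$. The
messages that satisfy it up to additive constants contain a nonempty
open set. \done

This completes the proof of Theorem \ref{thm:main}.

\section{Consequences}\label{sec:conseq}

We say that {\em equivalence holds} for a model if it satisfies the
conditions of Theorem \ref{thm:main}.

\subsection{Families of Local Functions}

\begin{cor}\label{cor:family}
Let $\Gamma$ be a set of local functions, in each of which every value
of every argument occurs in an allowed tuple. Equivalence holds for
all models built from $\Gamma$ that satisfy {\bf A1} if and only if
every move of every function in $\Gamma$ changes at most two
arguments.
\end{cor}

\pf The condition clearly excludes forks. Conversely, let a move of
$f\in\Gamma$ change at least three arguments. Take two nodes carrying
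$f$, and join their corresponding arguments by edges. The uniform
distribution on allowed tuples gives {\bf A1}. Making the move at both
nodes gives a complex difference graph, and hence a fork. \done

In this case the bound (\ref{eq:sup}) holds for all signals together
from time zero. So max-product solves a tight instance within
$\lceil\max_\sigma\rho^0_\sigma/\epsilon\rceil$ steps.

For binary arguments, the functions in Corollary \ref{cor:family} are,
up to sign, the valuated delta-matroids of \cite{cclv}. Unweighted
delta-matroids also mark a boundary in the complexity of constraint
problems with two occurrences per variable \cite{feder}.

The exchange property of \cite{ps} lets two allowed tuples swap any
given differing entry, along with some others, so that both stay
allowed and at most two of the swapped variables are shared with other
factors. The two tuples of a move can swap only all of their differing
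entries, since otherwise a third maximizer would appear. So if the
property holds for all pairs of tuples, each move changes at most two
shared variables, and there is no fork. The converse fails. The
constraint $z_1+z_2+z_3\in\{0,1,3\}$ violates the exchange property at
$000$ and $111$, but these two tuples do not form a move.

\subsection{Codes and Pairwise Models}

For a parity-check code, max-product is min-sum decoding and the LP is
the decoder of \cite{fwk}.

\begin{cor}
Consider a Tanner graph whose checks have degree at least two.
Equivalence holds if and only if every bit has degree at most two in
the 2-core. For an Ising model with nonzero couplings, equivalence
holds if and only if every component has at most one cycle.
\end{cor}

\pf Uniform distributions give {\bf A1}. The only move at a variable
node changes all its edges. The moves of a parity check are the pairs
at Hamming distance two. A nonzero coupling has a move that changes
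both its edges. So in both settings, paths of signals are just
non-backtracking walks, and forks can occur only at variable nodes.

By Lemma \ref{lem:return}, a variable of degree at least three in the
2-core has a fork. Conversely, the three walks of a fork form a
subgraph of minimum degree at least two, so they lie in the 2-core.
\done

Dense pairwise models on larger alphabets can still be fork-free. In
the model of \cite{bss}, the factor between variables $A_i$ and $B_j$
requires that $A_i=j$ exactly when $B_j=i$. It is constant on the
product set $\{A_i\ne j\}\times\{B_j\ne i\}$. So a move that changes
$A_i$ by a pair $\{k,l\}$ not containing $j$ leaves $B_j$ fixed. Hence
the move $\{k,l\}$ at the node $A_i$ can have echoes only on the two
edges toward $B_k$ and $B_l$. The same holds at $B_j$, and there is no
fork.

Finally, here is a fork-free model with a branching class. Take two
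nodes, each with binary arguments $z_1,z_1',z_2,z_3$ and $a_c$, where
$c$ ranges over the four even-weight vectors in $\{0,1\}^3$. Require
$z_1=z_1'$, and require $a_c=0$ when $(z_1,z_2,z_3)=c$. Give all
allowed tuples the value zero. Join the $z$-arguments of each node to
the $a$-arguments of the other. Then {\bf A1} holds with all marginals
equal to $1/2$.

Two tuples that differ in $a_c$ and $a_d$ can swap $a_c$ or $a_d$,
unless their $z$-parts are $c$ and $d$. In that case they can swap a
bit of $z$. So no move changes two $a$-arguments. The $a$-ports
therefore form a one-way set, their signals do not echo, and there is
no fork. Yet these signals form a branching class, since each $a_c$ is
linked to all the $z$-arguments and some move changes $a_c$, $z_1$ and
$z_1'$ together.

\subsection{Other Models for Weighted Matching}

One may hope to handle the loose instances of matching by choosing a
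better model, as is done for disjoint odd cycles in \cite{sgc}. No
single small model achieves this for all weights and all initial
messages. The reason is an elementary observation, close to the weak
tree agreement of \cite{kolmogorov}, that holds with or without forks.

\begin{lemma}\label{lem:shadow}
Let $\mu$ be an optimum of the LP. There is a run in which every value
in the support of $\mu_e$ maximizes $b^t_e$, for all $e$ and $t$.
\end{lemma}

\pf Reparametrize as in Lemma \ref{lem:dual}, and start from zero
messages. Suppose that on each edge $e$, both messages are maximized
throughout the support of $\mu_e$. Any $s$ in this support extends to
a tuple in the support of $\mu_v$. That tuple maximizes every term in
(\ref{eq:mp}) separately. So the property persists. \done

\begin{cor}
Fix a model and weights, with a binary edge $e_{ij}$ for each edge
$ij$ of the complete graph $K_n$. Given $c\ge0$, add $c_{ij}$ to
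$w_{e_{ij}}(1)$. Suppose that whenever $c$ has a unique maximum weight
matching, in every run the beliefs at the edges $e_{ij}$ are
eventually uniquely maximized at the indicator vector of that
matching. Then $\sum_v|X_v|\ge2^{\Omega(n)}$.
\end{cor}

\pf Let $\pi(\mu)=(\mu_{e_{ij}}(1))_{ij}$, and let $c$ have the unique
optimal matching $M$. By Lemma \ref{lem:shadow}, for each $\kappa>0$,
every LP optimum for $\kappa c$ projects to the indicator vector of
$M$. Letting $\kappa\to\infty$ gives $\max_\mu c\cdot\pi(\mu)=c(M)$.
By continuity, $\max_\mu c\cdot\pi(\mu)$ is the maximum matching
weight for all $c\ge0$.

It follows that the set of vectors $u$ with $0\le u\le\pi(\mu)$ for
some feasible $\mu$ is the matching polytope of $K_n$. This
description uses $\sum_v|X_v|+n(n-1)$ inequalities. Rothvoss
\cite{rothvoss} proved that every polyhedron that projects onto this
polytope needs $2^{\Omega(n)}$ inequalities. \done

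The algorithm of \cite{apcs} escapes this bound by running max-product
on a sequence of adaptively chosen models.

\section{Discussion}

The equivalence proved in \cite{sanghavi} rests on the fact that two
matchings differ along paths and cycles. Proposition \ref{prop:covers}
identifies the general form of this fact: adjacent configurations must
differ along components with at most one cycle. Theorem \ref{thm:main}
shows that this is both necessary and sufficient. It also shows that
if max-product is never wrong on a model and its covers, then it
solves every tight instance on them.

Some questions lie outside the theorem. A particular initialization
can be more reliable than arbitrary ones, as with zero messages for
packing problems \cite{ssw,eh}. Restricting the weights can also help,
as with the linear costs on large alphabets in \cite{gsw}. Our proof
of Lemma \ref{lem:oneway} uses synchronous updates, and we have given
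an explicit convergence time only in the setting of Corollary
\ref{cor:family}. We do not know the right bound for general fork-free
models.

\appendix

\noindent{\bf Proof of Proposition \ref{prop:covers}}
\medskip

{\em Part 1.} Define the {\em pair model} on $G$. Its alphabets are
$D_e\times D_e$. Its allowed tuples at $v$ are the ordered moves and
the pairs $(z,z)$ with $z\in X_v$. Its configurations, on any cover,
are exactly the ordered pairs of adjacent configurations. We construct
a feasible point of its LP that is positive on every ordered move.

Take $\mu$ from {\bf A1}. For distinct $x,z\in X_v$, let $c^{x,z}_y$
be the coefficients from part 1 of Lemma \ref{lem:moves}. When
$\{x,z\}$ is itself a move, use the single coefficient $c^{x,z}_z=1$.
For an ordered move $(x,y)$ put
\[
\nu_v(x,y)=\eta\sum_{z\ne x}\mu_v(x)\mu_v(z)\,c^{x,z}_y>0 .
\]
Also put $\nu_v(x,x)=\mu_v(x)-\sum_{y\ne x}\nu_v(x,y)$. This is
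nonnegative for a small common $\eta>0$.

If $x_e=s\ne s'$, the $(e,s')$ entry of the identity in Lemma
\ref{lem:moves} reads
\[
\sum_{y:\,y_e=s'}c^{x,z}_y=\mathbf{1}_{\{z_e=s'\}} .
\]
So the marginal of $\nu_v$ on $e$ gives mass $\eta\mu_e(s)\mu_e(s')$
to $(s,s')$. The mass of $(s,s)$ is then determined, since the first
coordinate has law $\mu_e$. These masses agree at the two ends of $e$,
so $\nu$ is feasible.

Rational points are dense in the feasible polytope. Choose one that is
positive on all ordered moves, and realize it on a cover. This proves
part 1. By enlarging $k$ we obtain as many copies of each ordered move
as we wish. Moreover, any partial matching of copies that respects the
values on the edges can be completed.

{\em Part 2.} Suppose a difference graph in some cover has a complex
component. Its 2-core has a node $v$ of degree at least three. Apply
Lemma \ref{lem:return} to three of its edges at $v$. To each step of
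one of these walks, along an edge $e$ into a node $u$, attach the
signal $((u,e),\{x_e,y_e\})$. Consecutive signals are joined by an
arc, given by the move $\{x_u,y_u\}$. The first signal is incoming for
the move at $v$, and the last is its reverse. So this move is a fork
in the cover, and it projects to a fork in $G$.

Conversely, take a fork at $v$. For each of three echoing incoming
signals $\sigma_0$, fix a path
$\sigma_0\to\dots\to\sigma_\ell=\bar\sigma_0$. Build a labelled graph
$\Theta$ as follows. It has two nodes labelled with $v$ and the fork.
They are joined by three internally disjoint paths, one for each path
of signals. The edges of such a path are labelled with the edges and
pairs of $\sigma_0,\dots,\sigma_\ell$. Its interior nodes are labelled
with the senders of $\sigma_0,\dots,\sigma_{\ell-1}$ and with moves
that give the corresponding arcs.

The edges at any node of $\Theta$ are labelled with distinct edges of
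$G$. The moves at the two ends of an edge change it by the same pair.
Replace each node by two nodes, carrying the two orderings of its
move. Replace each edge by two edges, joining the copies that order
its pair in the same way. The result $\Theta'$ is a 2-cover of
$\Theta$, so each of its components has more edges than nodes.

In the construction of part 1, take $k$ large. Identify the nodes of
$\Theta'$ with distinct copies that carry the same ordered moves. Use
the edges of $\Theta'$ as a partial matching, and complete it. The
difference graph then contains $\Theta'$, and so has a complex
component. \done

\noindent{\bf Proof of Proposition \ref{prop:branch}}
\medskip

A {\em split} of a set is a partition $(A,B)$ into two nonempty parts.
A pair {\em crosses} the split if it meets both parts. Any two splits
$(A,B)$ and $(A',B')$ of the same set have a common crossing pair.
Otherwise one of $A\cap A'$, $B\cap B'$ and one of $A\cap B'$, $B\cap
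A'$ would be empty, and then one of the four parts would be empty.

Let $e\ne e'$ be edges at $v$. The {\em image} of $R\subseteq D_e$ is
\[
R'=\{z_{e'}:\ z\in X_v,\ z_e\in R\}.
\]
By {\bf A1}, the image of $D_e$ is $D_{e'}$. We first show that splits
can be carried through a node.

\begin{lemma}\label{lem:split}
Let $(A,B)$ be a split of $R\subseteq D_e$. Suppose some move at $v$
changes $e$ by a pair inside $R$ and also changes $e'$. Then the image
$R'$ has a split with the following property. For each pair $P'$
crossing it, some move changes $e'$ by $P'$ and changes $e$ by a pair
crossing $(A,B)$.
\end{lemma}

\pf Restrict the alphabet of $e$ to $R$, and consider inputs on all
edges other than $e'$. For $r\in R'$, let $M_A(r)$ be the maximum of
$f_v$ plus these inputs over the tuples with $z_{e'}=r$ and $z_e\in
A$. Define $M_B(r)$ in the same way, and let
\[
\theta(r)=M_A(r)-M_B(r)\in[-\infty,+\infty].
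\]

We first find inputs for which $\theta$ is not constant. Let $\{y,z\}$
be the given move. Use the functions $\lambda$ that define it as the
inputs. Then $y$ and $z$ are the unique maximizers for $r=y_{e'}$ and
$r'=z_{e'}$. If $y_e$ and $z_e$ lie in different parts, $\theta(r)$
and $\theta(r')$ have opposite signs. So suppose that both lie in $A$,
say, and that $\theta$ is constant. The constant is finite, because
values in $A$ and values in $B$ both occur in allowed tuples. Raise
the input on $e$ slightly at the value $y_e$. This raises $\theta(r)$.
It leaves $\theta(r')$ unchanged, since $z_e\ne y_e$ and $z$ is a
unique maximizer. So $\theta$ is no longer constant.

Next add a constant to the input on $B$, so that $\theta$ takes both a
positive and a negative value. Perturb the inputs to be generic. Let
$z^r$ be the maximizer for $r\in R'$, and split $R'$ according to
whether $z^r_e$ is in $A$ or in $B$. By parts 2 and 3 of Lemma
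\ref{lem:moves}, any two of the $z^r$ form a move of $f_v$. \done

Now let $Z$ be a branching class of a fork-free model. Fix a move with
an outgoing signal $\sigma\in Z$ and incoming signals
$\tau_1,\tau_2\in Z$, on three different edges.

{\em Step 1: $\sigma$ does not echo.} Suppose
$\sigma\reach\bar\sigma$. Since $\tau_i\reach\sigma$, (\ref{eq:skew})
gives $\bar\sigma\reach\bar\tau_i$. So $\tau_1$ and $\tau_2$ echo.
Also
\[
\bar\sigma\reach\bar\tau_1\to\tau_2\reach\sigma ,
\]
so $\bar\sigma$ echoes. The move is then a fork, a contradiction.

{\em Step 2: some path in $Z$ has a whole alphabet as its image.}
Consider a path $\sigma=\sigma_0\to\dots\to\sigma_k$ in $Z$, with
repetitions permitted. Let $p_j=(v_j,e_j)$ be the port of $\sigma_j$.
Let $R_0$ be the pair of $\sigma$, and let $R_{j+1}\subseteq
D_{e_{j+1}}$ be the image of $R_j$ at $v_j$. By induction, $R_j$
contains the pair of $\sigma_j$. At $v_j$ we have
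\begin{equation}\label{eq:incl}
\{z\in X_{v_j}:z_{e_j}\in R_j\}\subseteq\{z\in X_{v_j}:z_{e_{j+1}}\in R_{j+1}\}.
\end{equation}
So for the point $\mu$ of {\bf A1}, the mass $\mu_{e_j}(R_j)$ is
nondecreasing in $j$. It has finitely many possible values. Choose the
path so that $\mu_{e_k}(R_k)$ is as large as possible. We claim that
$R_k=D_{e_k}$.

Suppose not. The mass stays constant along every continuation of the
path in $Z$. Since $\mu$ has full support, (\ref{eq:incl}) is an
equality for all $j\ge k$ along every such continuation.

By part 3 of Lemma \ref{lem:moves}, some move at $v_k$ changes $e_k$
from a value in $R_k$ to a value outside it. Take the cover and the
configurations $x,y$ from part 1 of Proposition \ref{prop:covers}. Let
$\tilde v$ be a copy of $v_k$ that carries this ordered move. The
edges $e_{k+1},e_{k+2},\dots$ of a continuation lift to a
non-backtracking walk from $\tilde v$. By the equalities in
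(\ref{eq:incl}), on the lift of each $e_j$ the value of $x$ is in
$R_j$ and the value of $y$ is not. So the whole walk lies in the
component $K$ of the difference graph that contains $\tilde v$.

There are closed paths $C_1,C_2$ in $Z$ at $\sigma$ that begin with
$\sigma\to\tau_1$ and $\sigma\to\tau_2$. The concatenations $C_1C_2$
and $C_2C_1$ have the same length and different edge sequences.
Continue from $\sigma_k$ to $\sigma$, and then follow $n$ blocks, each
equal to $C_1C_2$ or $C_2C_1$. This gives $2^n$ distinct
non-backtracking walks of equal length from $\tilde v$ in $K$.

In a connected graph with at most one cycle, the number of such walks
is bounded independently of their length. This is because a
non-backtracking walk there is determined by its length, its two ends
and its direction around the cycle. Hence $K$ is complex. By
Proposition \ref{prop:covers} the model has a fork, a contradiction.
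This proves the claim.

{\em Step 3: the one-way set.} Draw an arc from the port $(v,e)$ to
the port opposite $(v,e')$ whenever $e$ and $e'$ are linked at $v$.
Paths of signals project to paths of ports, and (\ref{eq:skew}) holds
for ports as well. Let $\Omega$ be the set of ports reachable from
$p_k$. It contains all ports of $Z$ and is closed under arcs.

Suppose $\Omega$ is not one-way. Then it contains ports $p=(v,e)$ and
$p'=(v,e')$ with $e,e'$ linked at $v$. Since $p_k\reach p'$, we get
\[
p_k\reach p\to\overline{p'}\reach\bar p_k .
\]

Split $R_0$ into its two elements. Apply Lemma \ref{lem:split} at each
step of the path chosen in Step 2. Its hypothesis holds because $R_j$
contains the pair of $\sigma_j$. We obtain a split of $R_k=D_{e_k}$
such that $\sigma\reach(p_k,P)$ for every pair $P$ crossing it.

Continue to apply the lemma along the path of ports from $p_k$ to
$\bar p_k$. All the sets are now whole alphabets, so the hypothesis
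only asks that consecutive edges be linked. We obtain a second split
of $D_{e_k}$, such that $\sigma\reach(\bar p_k,P)$ for every pair $P$
crossing it.

Choose $P$ crossing both splits, and let $\tau=(p_k,P)$. Then
$\sigma\reach\bar\tau$. Also $\sigma\reach\tau$, which gives
$\bar\tau\reach\bar\sigma$ by (\ref{eq:skew}). So $\sigma$ echoes,
contrary to Step 1. Hence $\Omega$ is one-way. \done

\end{document}
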